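# The transient SUPG method with local stabilization parameters: divergence, and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been an open question whether the streamline upwind Petrov–Galerkin (SUPG) method for time-dependent convection–diffusion problems is stable on general meshes with its standard elementwise parameter $\delta_K=\delta_0h_K/|b|$ and small time steps. We show that it is not. For every polynomial degree and every $\delta_0>0$ there are triangulations, arbitrarily close to uniform, and smooth data for which the discrete solutions grow like $e^{\nu/h}$. For linear elements we then give a corrected local parameter. It yields stability and the standard error estimates on graded meshes, for all Péclet numbers and with no relation between time step and mesh size.

## 1. The problem and the results

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded Lipschitz polytope. Consider
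$$u_t+Lu=f,\qquad Lu=-\varepsilon\Delta u+Du+cu,\qquad D=b\cdot\nabla,\tag{1}$$
on $\Omega\times(0,T)$ with zero boundary values. Let $V_h\subset H_0^1(\Omega)$ be the Lagrange space of degree $p$ on a simplicial mesh $\mathcal T_h$. Unless stated otherwise, $h_K=\operatorname{diam}K$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm.

For a stabilization parameter $\delta>0$, put $\Theta v=v+\delta Dv$ and
$$m(w,v)=(w,\Theta v),\qquad a(u,v)=\varepsilon(\nabla u,\nabla v)+(Du+cu,\Theta v)-\varepsilon\sum_K(\Delta u,\delta Dv)_K .$$
Let $\theta\in[\frac12,1]$, $t_n=n\tau\le T$, $\partial_\tau u^n=(u^n-u^{n-1})/\tau$, $u^{n,\theta}=\theta u^n+(1-\theta)u^{n-1}$ and $t_{n,\theta}=t_{n-1}+\theta\tau$. The SUPG scheme of Brooks and Hughes [4] is
$$m(\partial_\tau u_h^n,v)+a(u_h^{n,\theta},v)=(f(t_{n,\theta}),\Theta v)\qquad\forall v\in V_h,\tag{2}$$
with the coefficients evaluated at $t_{n,\theta}$.

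### Previous results

For steady convection-dominated problems, the choice $\delta|_K=\delta_0h_K/|b|$ gives errors of order $h^{p+1/2}$ [12]. The transient theory is as follows.

- Bochev, Gunzburger and Shadid [2] proved that a single time step is well posed regardless of $\tau$. This does not control growth over many steps.
- Burman [5] proved uniform stability and quasi-optimal convergence for transport by testing with $u_h+\delta\partial_tu_h$. This function belongs to $V_h$ when $\delta$ is one global constant. The analysis was extended to convection–diffusion in [7] and to time-dependent coefficients in [15]. The recent analysis of Adams methods in [6] also uses a global constant.
- John and Novo [11] treated general meshes with parameters that tend to zero with $\tau$, and observed that computations suggest this restriction is unnecessary. For $\delta\sim h$ they obtained the order $h^{3/2}$ for the time-continuous scheme with linear elements, uniform meshes and steady coefficients.
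- Fourier analyses such as [13] concern uniform meshes. Space–time methods [1, 12] include $\partial_tv$ in the test perturbation and are different schemes.

The question left open by [11] (see also the survey [10]) is whether (2) is stable and convergent on general meshes, uniformly in $\varepsilon$ and $\tau$, with a local parameter of the steady-state size.

### The standard parameter fails

Let $\mathcal T_\#$ be a periodic mesh of $\mathbb R^d$, let $b$ be a constant unit vector, and let $\delta|_K=\delta_0h_K$. We say that *SUPG diverges for* $(\mathcal T_\#,b)$ if the following holds.

> Fix any $\Omega$, a ball $\mathcal B\Subset\Omega$ centred at $0$, and constants $T,\Gamma>0$, $c\ge0$, $\theta\in[\frac12,1]$. There are $\kappa_1,\nu>0$ with this property. For a sequence $h\to0$, let $\mathcal T_h$ be any meshes of $\Omega$ containing all elements of $h\mathcal T_\#$ that meet $\mathcal B$. Let
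> $$0\le\varepsilon_h\le\kappa_1h,\qquad 0<\tau_h\le\Gamma h,\qquad(2\theta-1)\tau_h\le\kappa_1h$$
> be such that (2) is uniquely solvable. Then there is a single $f\in C^\infty(\mathbb R^{d+1})$, supported in $\overline{\mathcal B}\times[0,T]$, for which the solutions with $u_h^0=0$ satisfy
> $$\limsup_{h\to0}\;e^{-\nu/h}\max_n\|u_h^n\|=\infty .$$

This covers backward Euler at small fixed Courant numbers and Crank–Nicolson at every fixed Courant number.

**Theorem 1.**

1. Let $d=2$, $p\ge1$ and $\delta_0>0$. SUPG diverges for some $(\mathcal T_\#,b)$. All triangles of $\mathcal T_\#$ can be taken arbitrarily close to the right triangle with legs $1$ and $\frac12$.
2. Let $d=p=1$ and $b=1$, and let the element lengths alternate between $1+\eta$ and $1-\eta$, with $0<\eta\le\frac12$. SUPG diverges whenever $3\delta_0^2(1+\eta^2)<\eta^2$.
3. Let $d=2$, $p=1$ and $\delta_0>0$, and let $h_K$ be the length of the longest chord of $K$ parallel to $b$. Again SUPG diverges for some $(\mathcal T_\#,b)$.

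The solvability condition is not vacuous. If $\varepsilon=c=0$, then $a(v,v)>0$ on $V_h\setminus\{0\}$, so on any mesh (2) is uniquely solvable for all but finitely many $\tau$.

If $\varepsilon=0$ and $T<\operatorname{dist}(\mathcal B,\partial\Omega)$, the exact solution $u$ is smooth and compactly supported in $\Omega$. The same $u$ solves (1) for $\varepsilon>0$ with data $f-\varepsilon\Delta u$. At fixed $h$ and $\tau$, the discrete solution is continuous at $\varepsilon=0$. Hence no $\varepsilon$-uniform error estimate holds, however smooth $u$ is.

### A corrected parameter

Let $p=1$ and let $\mathcal T_h$ be shape regular. The coefficients may depend on $x$ and $t$. Assume $\|c\|_\infty+d\operatorname{Lip}_x(b)\le M$ for some $M\ge1$, and put $b_K=\sup_{K\times[0,T]}|b|$.

Choose a positive, continuous, piecewise linear function $\sigma$ such that, with $\sigma_K=\max_K\sigma$,
$$\sigma_K\le4\min_K\sigma,\qquad \sigma_K\Big(\frac{b_K}{h_K}+\frac{\varepsilon}{h_K^2}+M\Big)\le\kappa .\tag{3}$$
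Define
$$\delta=\frac{\sigma}{1-b\cdot\nabla\sigma}.\tag{4}$$
We use the norms
$$\|v\|_\tau^2=\max_n\|v^n\|^2+\tau\sum_n\Big(\varepsilon\|\nabla v^{n,\theta}\|^2+\|\sigma^{1/2}(\partial_\tau v^n+Dv^{n,\theta})\|^2\Big),$$
$$\|v\|_S^2=\varepsilon\|\nabla v\|^2+\|\delta^{1/2}Dv\|^2+\|v\|^2 .$$
For the exact solution, put $u^n=u(t_n)$ and
$$E(v)^2=\sum_K\frac{h_K^4}{\sigma_K}|v|_{H^2(K)}^2,\qquad\mathcal E_j=\max_{0\le i\le j}\sup_tE(\partial_t^iu),\qquad\zeta^n=\partial_\tau u^n+Lu^{n,\theta}-f(t_{n,\theta}).$$
For smooth $u$, the truncation error $\zeta^n$ is $O(\tau)$, and $O(\tau^2)$ if $\theta=\frac12$. With steady coefficients the same holds for $\partial_\tau\zeta^n$.

For steady coefficients, the *elliptic projection* $\Pi u\in V_h$ is defined by
$$(a+2Mm)(u-\Pi u,v)=0\qquad\forall v\in V_h .$$

**Theorem 2.** There is $\kappa>0$, depending only on shape regularity, and there are $\tau_0,C>0$, depending also on $M$ and $T$, such that the following hold under (3), (4) and $\tau\le\tau_0$.

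(a) Scheme (2) is uniquely solvable, and
$$\|u_h\|_\tau^2\le C\Big(\|u_h^0\|^2+\tau\sum_n\|f(t_{n,\theta})\|^2\Big).$$

(b) If $u\in C^1([0,T];H^2\cap H_0^1)$, then
$$\|u-u_h\|_\tau\le C\big(\|u^0-u_h^0\|+\mathcal E_1+\max_n\|\zeta^n\|\big).$$

(c) If $b,c$ are steady, $u\in C^2([0,T];H^2\cap H_0^1)$ and $u_h^0=\Pi u^0$, then
$$\max_n\|u^{n,\theta}-u_h^{n,\theta}\|_S\le C\big(\mathcal E_2+\max_n\|\zeta^n\|+\max_{n\ge2}\|\partial_\tau\zeta^n\|\big).$$

Condition (3) allows strongly graded meshes. Suppose there are numbers $\hbar_K\simeq h_K$ with $\hbar_K\le2\hbar_{K'}$ whenever $K$ and $K'$ touch. This holds for quasi-uniform meshes. By the main theorem of [8], it also holds for all meshes generated by Maubach–Traxler (newest vertex) bisection from a coloured initial mesh.

At a vertex $z$, let $\hbar_z=\min_{K\ni z}\hbar_K$ and
$$\sigma(z)=\kappa'\min\{\hbar_z/\|b\|_\infty,\ \hbar_z^2/\varepsilon,\ 1/M\}.$$
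For a small fixed $\kappa'$, condition (3) holds and
$$E(v)^2\le C\sum_K(\varepsilon+\|b\|_\infty h_K+h_K^2)\,h_K^2|v|_{H^2(K)}^2 .$$
This is the usual steady-state bound, of order $h^{3/2}$ when convection dominates.

### Related techniques

Führer, Heuer and Karkulik [9] analyse a time-stepping DPG method, building on Wheeler [14]. They project with respect to the spatial operator only, while keeping the Petrov–Galerkin test functions of the scheme. They then test with the time increment and split the test function into a trial function and a remainder. In their setting the remainder is small.

We use such a projection in Theorem 2(c). The SUPG test functions split in a similar way, and here the remainder decides stability. If $\delta$ jumps, the remainder pairs with the residual of the scheme to give a term that can outweigh the streamline diffusion; see (9). The choice (4) makes the harmful part of the remainder cancel exactly; see (13). For a constant $\delta$, the time increment was used as a test function in [5], and the steady SUPG projection was used in [11].

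## 2. Growing Bloch waves

In this section $\varepsilon=c=0$, and all forms are extended bilinearly to complex functions. A *Bloch wave* is a finite element function on $\mathcal T_\#$ that each period translation multiplies by a number of modulus one.

**Proposition 3.** In each case of Theorem 1 there is a pair $(\mathcal T_\#,b)$ as described there, with the following properties for all compactly supported real finite element functions $v$.

(i) $m(v,v)\ge c_0\|v\|^2$ for some $c_0>0$.

(ii) $\lambda m(\Phi,v)+a(\Phi,v)=0$ for some Bloch wave $\Phi\ne0$ and some $\lambda$ with $\operatorname{Re}\lambda>0$.

### 2.1 The meshes

Divide the plane into vertical columns of alternating widths $w_\pm=1\pm\eta$. The first two are bounded by the lines $x=x_n$ with $x_0=0$, $x_1=w_+$, $x_2=2$. Let $g(x)$ be continuous, with $g(0)=0$ and slope $s_\pm$ in the columns of type $\pm$. For $\ell>0$ put $Y=(y-g(x))/\ell$.

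In the coordinates $(x,Y)$, cut the columns along the lines $Y\in\mathbb Z$, and cut each rectangle along its rising diagonal. This defines $\mathcal T_\#$. The triangles in a column are translates or point reflections of one another, so $\delta$ takes two values $\delta_\pm$.

Write $b=(b_1,b_2)=(1,q)/\sqrt{1+q^2}$. Then $D=b_1\mathcal D$, where
$$\mathcal D=\partial_x+N_\pm\partial_Y,\qquad N_\pm=(q-s_\pm)/\ell .$$
Put $\gamma_\pm=b_1\delta_\pm=\gamma\pm\omega$.

Integration by parts in each column gives
$$m(v,v)=\|v\|^2+\omega\sum_n\pm\int_{x=x_n}v^2\,dy .$$
Each triangle $K$ has exactly one vertical edge $e$. By affine equivalence, $w_\pm\int_ev^2\le C_p\int_Kv^2$, with $C_p$ depending only on $p$. The linear mass matrices give $C_1=6$. Since $w_++w_-=2$,
$$m(v,v)\ge(1-C_p|\omega|/2)\|v\|^2.\tag{5}$$
For $d=p=1$ the same bound follows from $\|v\|_K^2\ge\frac{|K|}6(v_0^2+v_1^2)$, where $v_0,v_1$ are the nodal values. So (i) holds for small $\omega$, and for $|\omega|<\frac13$ if $p=1$.

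For $k\in\mathbb C$, let $V(k)$ be the space of finite element functions that have period $1$ in $Y$ and satisfy $u(x+2,Y)=e^{2k}u(x,Y)$. Consider the eigenvalue problem for $u\in V(k)$:
$$\int_0^2\!\!\int_0^1(\lambda u+\mathcal Du)(v+\gamma_\pm\mathcal Dv)\,dY\,dx=0\qquad\forall v\in V(-k).\tag{6}$$
If $v$ has compact support, then $\sum_{n,n'}e^{2kn}v(x+2n,Y+n')$ lies in $V(-k)$. Hence a nonzero solution of (6) with $k=i\xi$, $\xi\in\mathbb R$, and $\operatorname{Re}\lambda>0$ gives (ii), with eigenvalue $b_1\lambda$.

### 2.2 Linear elements

For $p=1$, the functions in $V(k)$ depend only on $x$. Thus (6) is the one-dimensional problem, whatever $N_\pm$ may be. Write $\gamma_\pm/w_\pm=\alpha\pm\beta$, so that $\gamma=\alpha+\eta\beta$ and $\omega=\beta+\eta\alpha$. The element matrices, with rows indexed by test functions, are
$$\frac{\lambda w_\pm}6\begin{pmatrix}2&1\\1&2\end{pmatrix}+\frac{\lambda\gamma_\pm}2\begin{pmatrix}-1&-1\\1&1\end{pmatrix}+\frac12\begin{pmatrix}-1&1\\-1&1\end{pmatrix}+(\alpha\pm\beta)\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.$$
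Inserting $u(x_n)=e^{nk}z_{n\bmod2}$ gives a system for $(z_0,z_1)$ with matrix
$$\begin{pmatrix}H-\lambda\omega&U+W\\U-W&H+\lambda\omega\end{pmatrix},\qquad
\begin{aligned}H&=\tfrac23\lambda+2\alpha,\\U&=(\tfrac13\lambda-2\alpha)\cosh k+(1-\lambda\gamma)\sinh k,\\W&=(\tfrac13\lambda\eta-2\beta)\sinh k-\lambda\omega\cosh k.\end{aligned}$$
Its determinant is $F(\lambda,k)=(H+U)(H-U)+W^2-\lambda^2\omega^2$. At $\lambda=-k$,
$$\begin{aligned}H+U&=\eta\beta k^2+(\tfrac1{12}\alpha+\tfrac16\eta\beta)k^4+O(k^5),\\H-U&=4\alpha-\tfrac43k-\eta\beta k^2+O(k^3),\\W&=(\omega-2\beta)k-\tfrac13\eta k^2+(\tfrac12\omega-\tfrac13\beta)k^3+O(k^4).\end{aligned}$$
Multiplying out, and differentiating $F$ in $\lambda$, we obtain
$$\begin{aligned}F(-k,k)&=-\tfrac23\eta\omega k^3+\big[\tfrac19\eta^2+(\alpha^2-\beta^2)(\tfrac13+\eta^2)\big]k^4+O(k^5),\\F_\lambda(-k,k)&=4\alpha-4(\tfrac13+\alpha^2-\beta^2)k+O(k^2).\end{aligned}$$
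Since $\alpha>0$, there is an analytic root with real Taylor coefficients,
$$\lambda(k)=-k+\frac{\eta\omega}{6\alpha}k^3+\lambda_4k^4+O(k^5),$$
where
$$\lambda_4=\frac{\eta(\eta\alpha+2\beta)-3(\alpha^2-\beta^2)\big((1+\eta^2)\alpha-2\eta\beta\big)}{36\alpha^2}.\tag{7}$$
Thus $\operatorname{Re}\lambda(i\xi)=\lambda_4\xi^4+O(\xi^6)$, and (ii) holds if $\lambda_4>0$.

*Case 2 of Theorem 1.* Here $\alpha=\delta_0$ and $\beta=0$. The condition $\lambda_4>0$ reads $3\delta_0^2(1+\eta^2)<\eta^2$. It implies $\omega=\eta\delta_0<\frac13$.

*Case 3.* Take $\eta=\frac12$, $q=0$, $\ell=1/n$ and $s_\pm w_\pm=(n-1)/n$, with an integer $n>\sqrt{15}\,\delta_0$. The longest horizontal chord of a triangle is $w_\pm/n$. Hence $\alpha=\delta_0/n$ and $\beta=0$, and the preceding case applies. For the classical value $\delta_0=\frac12$ one can take $n=2$.

*Case 1 with $p=1$.* Take $s_\pm=0$, $\ell=\frac12$ and any $\eta\in(0,\frac12]$. Then $\alpha\pm\beta=\delta_0b_1r_\pm$ with $r_\pm^2=1+1/(4w_\pm^2)$, and
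$$2(\eta\alpha+2\beta)=\delta_0b_1\big[(2+\eta)r_+-(2-\eta)r_-\big].$$
The bracket is positive, because
$$(2+\eta)^2r_+^2-(2-\eta)^2r_-^2=8\eta-\frac{\eta(2-\eta^2)}{(1-\eta^2)^2}>0 .$$
So the numerator in (7) is a positive multiple of $b_1$ plus $O(b_1^3)$. For small $b_1>0$ we get $\lambda_4>0$ and $|\omega|<\frac13$.

### 2.3 Degrees $p\ge2$

We first treat $(\eta,\gamma,\omega,N_+,N_-)$ as free parameters in
$$\mathcal P=\{|\eta|<1,\ |\omega|<\gamma,\ N_\pm>1/w_\pm\}.$$
The slice $\mathcal P_0=\mathcal P\cap\{\omega=0\}$ is connected.

**Step 1: the physical branch.** Let $\lambda=k=0$ in (6). Testing with $\bar u$ and taking real parts gives $\mathcal Du=0$. In a column, $u$ is therefore a periodic function of $Y-N_\pm x$. No edge has slope $N_\pm$, so every level line of $Y-N_\pm x$ meets the interior of a triangle. The periodic function is thus locally a polynomial, hence constant. By continuity, $u$ is constant.

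Normalize by $u(0,0)=1$, and write (6) in nodal bases. At $k=0$, its linearization at $(\lambda,u)=(0,1)$ is injective. Indeed, testing with $1$ shows that the increment of $\lambda$ vanishes, and then so does the increment of $u$. The implicit function theorem gives a solution $(\lambda,u)$ near $k=0$. It is analytic in $k$ and in the parameters, and real for real arguments.

The Lagrange interpolant of $e^{\pm kx}$ lies in $V(\pm k)$ and has error $O(k^{p+1})$ in $W^{1,\infty}$ of the cell. So $-k$ and the interpolant of $e^{kx}$ solve (6) up to $O(k^{p+1})$. Since the linearization is invertible,
$$\lambda=-k+O(k^{p+1}),\qquad u=e^{kx}+O(k^{p+1}),\qquad R:=\lambda u+\mathcal Du=O(k^{p+1}).\tag{8}$$

**Step 2: the effect of a jump in $\delta$.** Let $I_\pm$ be the integral of $Re^{-kx}$ over the part of the cell in the column of type $\pm$. Testing (6) with the interpolant of $e^{-kx}$ gives
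$$(1-\gamma_+k)I_++(1-\gamma_-k)I_-=O(k^{2p+2}).$$
Since $ue^{-kx}$ is periodic,
$$I_++I_-=(\lambda+k)\iint ue^{-kx}=2(\lambda+k)+O(k^{2p+2}).$$
With $J=(1-\gamma_+k)I_+=O(k^{p+1})$, these relations give
$$\lambda+k=\frac{\omega kJ}{(1-\gamma_+k)(1-\gamma_-k)}+O(k^{2p+2}).\tag{9}$$
Let $j$ be the even number in $\{p+2,p+3\}$, so that $j<2p+2$. By (9), the coefficient of $k^j$ in $\lambda$ is $\lambda_j=\omega G$, with $G$ real analytic on $\mathcal P$. All lower even coefficients vanish. Therefore
$$\operatorname{Re}\lambda(i\xi)=(-1)^{j/2}\omega G\,\xi^j+O(\xi^{j+2}).\tag{10}$$
At any point of $\mathcal P_0$ where $G\ne0$, a small $\omega$ of the right sign gives growth.

Steps 1 and 2 apply equally to the one-dimensional problem, in which trial and test functions depend only on $x$.

**Step 3: in one dimension, $G\neq0$ for $\omega=0$, fixed $\eta\in(0,1)$ and small $\gamma$.** By (6) there are numbers $\mu_n$, with $\mu_2=e^{2k}\mu_0$, such that
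$$\int_{x_n}^{x_{n+1}}R\,(v+\gamma v')=\mu_{n+1}v(x_{n+1})-\mu_nv(x_n)\tag{11}$$
for all polynomials $v$ of degree at most $p$. Indeed, the left side vanishes on element bubbles, and the vertex basis functions match the coefficients of adjacent elements.

Put $\tilde\mu_n=e^{-kx_n}\mu_n$ and $S=\tilde\mu_0+\tilde\mu_1=O(k^{p+1})$. Using the interpolant of $e^{-kx}$ in (11) shows that $J=\tilde\mu_1-\tilde\mu_0+O(k^{2p+2})$.

Consider the element of length $w=w_\pm$ and midpoint $\bar x$. Let $P_n$ be its Legendre polynomials, equal to $1$ at the right endpoint $x_R$. For $n\le p$ define
$$A_n^\pm=\sum_{i\text{ even}}\gamma^iP_n^{(i)}(x_R),\qquad B_n^\pm=\sum_{i\text{ odd}}\gamma^iP_n^{(i)}(x_R).$$
These are polynomials in $\gamma/w$ with nonnegative coefficients. As $\gamma\to0$, $A_n^\pm=1+O(\gamma^2)$ and $B_n^\pm=n(n+1)\gamma/w+O(\gamma^3)$.

The polynomial $v=\sum_i(-\gamma)^iP_n^{(i)}$ solves $v+\gamma v'=P_n$. It equals $A_n^\pm-B_n^\pm$ at the right endpoint and $(-1)^n(A_n^\pm+B_n^\pm)$ at the left one. By (11), up to $O(k^{p+3})$,
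$$e^{-k\bar x}(R,P_n)=\begin{cases}A_n^\pm(\pm J+\frac{kw}2S)-B_n^\pm(S\pm\frac{kw}2J),&n\text{ even},\\[2pt]A_n^\pm(S\pm\frac{kw}2J)-B_n^\pm(\pm J+\frac{kw}2S),&n\text{ odd}.\end{cases}$$

On the other hand, $(R,P_p)=\lambda(u,P_p)$ and $(u,P_p)=\frac w{4p+2}(u',P_{p-1})$. Substitute $u'=R-\lambda u$ and use (8). Since $(e^{kx},P_{p-1})$ is a positive constant times $e^{k\bar x}w(kw)^{p-1}(1+O(k^2))$, we get
$$e^{-k\bar x}\Big[(R,P_p)+\frac{kw}{4p+2}(R,P_{p-1})\Big]=-c_p(kw)^{p+1}+O(k^{p+3}),\tag{12}$$
where $c_p>0$ depends only on $p$. Write $J=J_0k^{p+1}+J_1k^{p+2}+\cdots$, and expand $S$ in the same way.

*If $p$ is even*, then $G=J_0$, and (12) gives
$$\pm A_p^\pm J_0-B_p^\pm S_0=-c_pw_\pm^{p+1}.$$
If $J_0$ were zero, we would have $w_+^{p+1}/B_p^+=w_-^{p+1}/B_p^-$. This is impossible, since $w_+>w_-$ and $0<B_p^+<B_p^-$.

*If $p$ is odd*, then $G=J_1+2\gamma J_0$, and (12) gives
$$\begin{aligned}A_p^\pm S_0\mp B_p^\pm J_0&=-c_pw_\pm^{p+1},\\A_p^\pm S_1\mp B_p^\pm J_1&=\mp w_\pm\Big(\frac{A_p^\pm}2+\frac{A_{p-1}^\pm}{4p+2}\Big)J_0+w_\pm\Big(\frac{B_p^\pm}2+\frac{B_{p-1}^\pm}{4p+2}\Big)S_0 .\end{aligned}$$
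Put $\Sigma=A_p^-B_p^++A_p^+B_p^-$, which is of exact order $\gamma$. Solving the two systems gives, as $\gamma\to0$,
$$\Sigma J_0\to c_p(w_+^{p+1}-w_-^{p+1})>0,\qquad S_0=O(1),\qquad\Sigma J_1=\frac{2p+2}{2p+1}J_0+O(\gamma).$$
So $G>0$ for small $\gamma$.

**Step 4: $G\ne0$ on a dense subset of $\mathcal P_0$.** Take $\eta,\gamma$ from Step 3 and $N_+=N_-=1/t$. Split $V(\pm k)=V_0\oplus V_1$, where $V_0$ consists of the functions of $x$ alone and $V_1$ of the functions vanishing on $Y=0$.

The $Y$-derivative of a periodic function is orthogonal to every function of $x$. Therefore $t$ occurs only in the $V_1\times V_1$ block of (6). That block is
$$t^{-2}\iint\gamma_\pm u_Yv_Y+O(t^{-1}),$$
and its leading form is nondegenerate for small $k$.

Multiply the equations with test functions in $V_1$ by $t^2$. The system becomes analytic at $t=0$. There it says that the $V_1$ component of $u$ vanishes and that the $V_0$ component solves the one-dimensional problem. Its linearization at $k=t=0$ is block triangular and invertible. Hence $\lambda$ is analytic in $(k,\omega,t)$ near zero.

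It follows that $G|_{\omega=0}=\partial_\omega\lambda_j|_{\omega=0}$ tends to its nonzero one-dimensional value as $t\to0$. The claim follows because $G$ is analytic on the connected set $\mathcal P_0$.

**Step 5: realization by $\delta|_K=\delta_0\operatorname{diam}K$.** Start from $q=1$, $\ell=\frac12$, $s_+=0$ and an arbitrarily small $\eta>0$. Choose $s_-=O(\eta)$ so that the diagonals in the two columns have equal length:
$$w_-^2+(s_-w_-+\ell)^2=w_+^2+\ell^2 .$$
The diagonals are the longest edges, so $\omega=0$. Also $n_\pm:=N_\pm-1/w_\pm>0$, so this geometry gives a point of $\mathcal P_0$.

Use $(\eta,N_+,N_-,q,\ell)$ as coordinates for nearby geometries, with $s_\pm=q-\ell N_\pm$. The diagonals have slopes $q-\ell n_\pm$, and hence
$$\Big(\frac{\gamma_\pm}{\delta_0w_\pm}\Big)^2=1-2n_\pm X+n_\pm^2Z,\qquad X=\frac{q\ell}{1+q^2},\quad Z=\frac{\ell^2}{1+q^2}.$$
The map $(q,\ell)\mapsto(X,Z)$ has a smooth inverse for $q,\ell>0$, because $X^2/Z=q^2/(1+q^2)$. At our point $\gamma_+=\gamma_-$ and $w_+\ne w_-$, so $n_+\ne n_-$. The linear system for $(X,Z)$ therefore has determinant $2n_+n_-(n_+-n_-)\ne0$.

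Thus nearby geometries realize a full neighbourhood of our point in $\mathcal P$. By Step 4, this neighbourhood contains a point of $\mathcal P_0$ with $G\ne0$. It therefore contains points with $\omega$ arbitrarily small and $(-1)^{j/2}\omega G>0$. By (5) and (10), these satisfy (i) and (ii). This completes the proof of Proposition 3. ∎

## 3. Proof of Theorem 1

We show that (i) and (ii) imply divergence. Rescale space and time by $1/h$. The ball $\mathcal B$ then has radius $\Lambda\simeq1/h$, and the mesh there is $\mathcal T_\#$. For small $h$ the rescaled parameters satisfy
$$\varepsilon,\ c,\ (2\theta-1)\tau\le\kappa_1,\qquad\tau\le\Gamma .$$
All constants below are independent of $h$, $\varepsilon$ and $\tau$.

**Weighted bounds.** Identify finite element functions on $\mathcal T_\#$ with their nodal values. Let $\mathsf M$ and $\mathsf A$ be the matrices of $m$ and $a$. They have bounded entries and couple only nodes a bounded distance apart. For $\varepsilon=c=0$ we have $a(v,v)\ge0$. By (i), $\mathsf B=\mathsf M+\theta\tau\mathsf A$ is therefore uniformly coercive on $\ell^2$ if $\kappa_1$ is small.

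Put $\|v\|_*^2=\sum_xe^{-2\iota|x|}|v(x)|^2$, summing over the nodes. Conjugation by the weight changes each matrix by $O(\iota)$ in the $\ell^2$ operator norm. Fix $\iota>0$ small. Then $\mathsf A$, $\mathsf M^{\pm1}$ and $\mathsf B^{\pm1}$ are uniformly bounded in $\|\cdot\|_*$. Moreover $\|v\|_*\le C\|v\|_\infty$.

**A growing solution on the whole space.** The Bloch waves with the same multipliers as in (ii) form a finite-dimensional space. It is invariant under $\mathsf M$ and $\mathsf A$, and $\mathsf M$ is invertible on it. Eigenvalues depend continuously on $(\varepsilon,c)$. So for small $\kappa_1$ this space contains a function $\Phi$ with
$$\mathsf A\Phi=-\lambda\mathsf M\Phi,\quad\operatorname{Re}\lambda\ge C^{-1},\quad|\lambda|\le C,\quad\|\Phi\|_\infty=1,\quad\|\Phi\|_*\ge C^{-1}.$$
From $\mathsf B\Phi=(1-\theta\tau\lambda)\mathsf M\Phi$ we get $|1-\theta\tau\lambda|\simeq1$. After decreasing $\kappa_1$, the amplification factor $\varrho=1+\tau\lambda/(1-\theta\tau\lambda)$ satisfies
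$$|\varrho|^2-1=\tau\,\frac{2\operatorname{Re}\lambda-(2\theta-1)\tau|\lambda|^2}{|1-\theta\tau\lambda|^2}\ge\frac\tau C,\qquad|\varrho-1|\le C\tau .$$
Hence $\varrho=e^{\tau\mu}$ with $|\mu|\le C$ and $\operatorname{Re}\mu\ge\nu_0>0$.

Choose nonzero functions $0\le\chi_K\in C_c^\infty(\operatorname{int}K)$, periodically in $K$. On $K$, let $\tilde\Phi$ be the product of $\chi_K$ and a polynomial of degree at most $p$, chosen so that $\tilde\Phi$ and $\Phi$ have the same moments up to degree $p$. Then $\tilde\Phi$ is smooth with bounded derivatives. Since $\Theta v$ is a piecewise polynomial of degree at most $p$, we have $(\tilde\Phi,\Theta v)=m(\Phi,v)$.

Let $0\le\chi\in C_c^\infty(0,\Gamma+3)$ equal $1$ on $[1,\Gamma+2]$. With forcing $\chi(t)e^{\mu t}\tilde\Phi$ and zero initial value, the scheme on $\mathcal T_\#$ has the solution
$$W^n=y_n\Phi,\qquad y_n=\frac{e^{\mu t_{n,\theta}}}{1-\theta\tau\lambda}\;\tau\sum_{i=1}^n\chi(t_{i,\theta}).$$
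The sequence $|y_n|$ is nondecreasing, and $|y_n|\ge C^{-1}e^{\nu_0t_n}$ for $t_n\ge2\Gamma+3$.

**Localization.** Let $f_h$ be this forcing, set to zero on all elements not contained in $\mathcal B$. It is still smooth. Solve (2) on the given mesh with data $f_h$. Let $Z^n$ consist of the nodal values of this solution in $|x|\le3\Lambda/4$, extended by zero, and put $e^n=Z^n-W^n$.

For large $\Lambda$, $Z$ and $W$ satisfy the same equations at the nodes with $|x|\le\Lambda/2$. Summing these equations in time shows that
$$H^n=\mathsf Be^n+\tau\sum_{i<n}\mathsf Ae^i$$
vanishes at those nodes. Consequently
$$\|H^n\|_*\le Ce^{-\iota\Lambda/4}(1+t_n)\max_{i\le n}\|e^i\|_\infty .$$
The weighted bounds and the discrete Gronwall lemma give
$$\|e^n\|_*\le Ce^{C't_n-\iota\Lambda/4}\Big(\max_{i\le n}\|Z^i\|_\infty+|y_n|\Big).$$
Fix $s>0$ with $C's\le\iota/8$ and $s\Lambda\le T/h$, and choose $t_n\in[s\Lambda/2,s\Lambda]$. Then
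$$C^{-1}|y_n|\le\|Z^n\|_*+\|e^n\|_*\le C\max_{i\le n}\|Z^i\|_\infty+Ce^{-\iota\Lambda/8}|y_n| .$$
For large $\Lambda$ this yields $\max_{i\le n}\|Z^i\|_\infty\ge C^{-1}e^{\nu_0s\Lambda/2}$.

**A single right-hand side.** Return to the original variables, where $\|u_h^i\|\ge C^{-1}h^{d/2}\|Z^i\|_\infty$. Take the real or the imaginary part of $f_h$. For some $\nu>0$ and all small $h$ we obtain real data with
$$\|f_h\|_{C^j}\le C_jh^{-j-1}\quad(j\ge0),\qquad\max_n\|u_h^n\|\ge e^{2\nu/h}.$$
Consider the Fréchet space of smooth functions supported in $\overline{\mathcal B}\times[0,T]$. The maps $f\mapsto e^{-\nu/h}\max_n\|u_h^n\|$ are continuous seminorms on it. If they were pointwise bounded, the Banach–Steinhaus theorem would bound all of them by $C\|f\|_{C^j}$ for a single $j$. The functions $f_h$ contradict this. ∎

## 4. Proof of Theorem 2

In this section $C_*$ depends only on shape regularity, while $C$ may also depend on $M$ and $T$. Let $I_h$ and $I_K$ denote global and local linear nodal interpolation.

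By (3) and the inverse inequality, $|D\sigma|\le C_*\kappa\le\frac12$ for small $\kappa$. Thus $\sigma_K/6\le\delta\le2\sigma_K$ on $K$, and
$$\|\delta Dy\|_K\le C_*\kappa\|y\|_K\qquad\text{for affine }y .$$
The purpose of (4) is the identity $\Theta\sigma=\sigma+\delta D\sigma=\delta$.

The first lemma is a local criterion of the kind used for the $L^2$ projection by Bramble, Pasciak and Steinbach [3].

**Lemma 4.** Let $\sigma_0,\dots,\sigma_d>0$ be vertex values on $K$, with maximum $\sigma_K$ and ratios at most $4$. For affine $r$ and $y=I_K(\sigma r)$,
$$(r,y)_K\ge\tfrac1{40}\sigma_K\|r\|_K^2,\qquad\|y\|_K\le C_*\sigma_K\|r\|_K .$$

*Proof.* The second bound is equivalence of norms. For the first, scale so that $\sigma_i\in[\frac12,2]$. Put $z_i=\sigma_i^{1/2}r_i$, $g_i=\sigma_i^{1/2}$ and $g_i'=\sigma_i^{-1/2}$. The linear mass matrix gives
$$(r,y)_K=\frac{|K|}{(d+1)(d+2)}\big[|z|^2+(z\cdot g)(z\cdot g')\big].$$
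We have $g\cdot g'=d+1$ and $|g||g'|\le\frac12\sum_i(\sigma_i+\sigma_i^{-1})\le\frac54(d+1)$. Since $d\le3$,
$$(z\cdot g)(z\cdot g')\ge\tfrac12(g\cdot g'-|g||g'|)|z|^2\ge-\tfrac12|z|^2 .$$
Finally, $|z|^2\ge\frac14\sigma_K\sum_ir_i^2$ and $\|r\|_K^2\le\frac{|K|}{d+1}\sum_ir_i^2$. ∎

**Lemma 5.** For $u,w\in V_h$ put
$$v=u+I_h(\sigma w)\in V_h,\qquad Q^2=\varepsilon\|\nabla u\|^2+\|\sigma^{1/2}(w+Du)\|^2 .$$
If $\kappa$ is small, then
$$m(w,v)+a(u,v)\ge(w,u)+\tfrac1{200}Q^2-C\|u\|^2,$$
$$\|\sigma^{-1/2}(\Theta v-u)\|+\varepsilon^{1/2}\|\nabla v\|\le C(Q+\|u\|).$$

*Proof.* On $K$, let $\bar b$ be the mean of $b$ and put
$$z=\bar b\cdot\nabla u,\qquad s=Du-z,\qquad r=w+z,\qquad y=I_K(\sigma r).$$
Then $z$ is constant, $r$ is affine, and $\|s\|_K\le C_*M\|u\|_K$. Since $\sigma$ is affine, $v=u+y-z\sigma$ on $K$. Using $\Theta\sigma=\delta$, we find
$$\Theta v=u+\delta(z+s)+\Theta y-\delta z=u+\Theta y+\delta s.\tag{13}$$
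Hence $\|\Theta v-u\|_K\le C\sigma_K(\|r\|_K+\|u\|_K)$. Also $\nabla(v-u)=\nabla y-z\nabla\sigma$, so (3) gives
$$\varepsilon^{1/2}\|\nabla(v-u)\|_K\le C_*(\kappa\sigma_K)^{1/2}\|r\|_K+C_*\kappa\,\varepsilon^{1/2}\|\nabla u\|_K .$$
As $r=w+Du-s$ and $\sigma\le1$, these two bounds prove the second assertion.

Since $\Delta u=0$ on each element, (13) gives
$$m(w,v)+a(u,v)=(w+Du+cu,u)+\varepsilon(\nabla u,\nabla v)+\sum_K(r+s+cu,\Theta y+\delta s)_K .$$
Integration by parts shows that the first term is at least $(w,u)-M\|u\|^2$. The second is at least
$$\tfrac12\varepsilon\|\nabla u\|^2-C_*\kappa\sum_K\sigma_K\|r\|_K^2 .$$
By Lemma 4, each summand of the third is at least
$$(\tfrac1{40}-C_*\kappa)\sigma_K\|r\|_K^2-C\sigma_K(\|r\|_K+\|u\|_K)\|u\|_K .$$
For small $\kappa$, Young's inequality leaves $\frac1{100}\sum_K\sigma_K\|r\|_K^2$ at the cost of $C\|u\|^2$. Finally use $\|r\|_K^2\ge\frac12\|w+Du\|_K^2-\|s\|_K^2$. ∎

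**Proof of (a).** Test (2) with the function $v$ of Lemma 5 for $u=u_h^{n,\theta}$ and $w=\partial_\tau u_h^n$. Since $\theta\ge\frac12$, we have $2\tau(w,u)\ge\|u_h^n\|^2-\|u_h^{n-1}\|^2$. Also $\|\Theta v\|\le C(Q+\|u\|)$. Therefore
$$\|u_h^n\|^2-\|u_h^{n-1}\|^2+\tfrac{\tau}{200}Q^2\le C\tau\big(\|u_h^n\|^2+\|u_h^{n-1}\|^2+\|f(t_{n,\theta})\|^2\big).$$
For $C\tau\le\frac12$, Gronwall's lemma gives the estimate. It implies uniqueness, and hence existence.

**Approximation.** Let $\varphi\in H^2\cap H_0^1$, and let $P$ be the $L^2$ projection onto $V_h$. Both $\rho=\varphi-I_h\varphi$ and $\rho=\varphi-P\varphi$ satisfy
$$\sum_K\sigma_K^{-1}\big(\|\rho\|_K+h_K\|\nabla\rho\|_K+h_K^2\|\Delta\rho\|_K\big)^2\le CE(\varphi)^2 .$$
For $I_h$ this is standard. For $P$, put $\psi=P\varphi-I_h\varphi$ and apply Lemma 4 to the vertex values of $1/\sigma$:
$$\tfrac1{40}\sum_K\sigma_K^{-1}\|\psi\|_K^2\le(\psi,I_h(\psi/\sigma))=(\varphi-I_h\varphi,I_h(\psi/\sigma))\le CE(\varphi)\|\sigma^{-1/2}\psi\| .$$
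The inverse inequality then gives the claim. By (3) it follows that
$$\|\sigma^{-1/2}\rho\|+\|\sigma^{1/2}D\rho\|+\varepsilon^{1/2}\|\nabla\rho\|\le CE(\varphi).\tag{14}$$
Since $\delta|b|\le2\kappa h_K$ on $K$, we also have
$$\varepsilon|(\nabla\rho,\nabla v)|+\varepsilon\sum_K|(\Delta\rho,\delta Dv)_K|\le CE(\varphi)\,\varepsilon^{1/2}\|\nabla v\|.\tag{15}$$

**Proof of (b).** The values $u^n$ satisfy (2) with $f+\zeta^n$ in place of $f$. With $e=u_h-Pu$ and $\rho=u-Pu$, we get
$$m(\partial_\tau e^n,v)+a(e^{n,\theta},v)=(\partial_\tau\rho^n-\zeta^n,\Theta v)+a(\rho^{n,\theta},v).\tag{16}$$
Abbreviate $\bar e=e^{n,\theta}$ and $\bar\rho=\rho^{n,\theta}$. Take $v$ and $Q$ from Lemma 5 for the pair $(\bar e,\partial_\tau e^n)$. Since $\bar\rho$ is orthogonal to $\partial_\tau e^n$,
$$(D\bar\rho,\Theta v)=(D\bar\rho,\Theta v-\bar e)-(\bar\rho,\partial_\tau e^n+D\bar e)-(\bar\rho,\bar e\operatorname{div}b).$$
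By (14), (15) and Lemma 5, the right side of (16) is therefore at most
$$C(\mathcal E_1+\|\zeta^n\|)(Q+\|\bar e\|).$$
The argument for (a) now bounds $\|e\|_\tau$. Finally, $\|e^0\|\le\|u^0-u_h^0\|$, and $\|\rho\|_\tau\le C\mathcal E_1$ by (14).

**Proof of (c).** Put $\tilde a=a+2Mm$. For $v\in V_h$ and $\kappa\le\frac1{18}$,
$$\begin{aligned}\tilde a(v,v)&=\varepsilon\|\nabla v\|^2+\|\delta^{1/2}Dv\|^2+\big((c+2M-\tfrac12\operatorname{div}b)v,v\big)+\big((c+2M)v,\delta Dv\big)\\&\ge\varepsilon\|\nabla v\|^2+\tfrac12\|\delta^{1/2}Dv\|^2+(1-9\kappa)M\|v\|^2\ \ge\ \tfrac12\|v\|_S^2 .\end{aligned}$$
So $\Pi$ is well defined. By (14), (15) and integration by parts in the convection term, $|\tilde a(\varphi-I_h\varphi,v)|\le CE(\varphi)\|v\|_S$. Hence
$$\|\varphi-\Pi\varphi\|_S\le CE(\varphi).\tag{17}$$

Now let $e=u_h-\Pi u$ and $\rho=u-\Pi u$. Equation (16) still holds, and $a(\rho,v)=-2Mm(\rho,v)$. Thus $e$ solves scheme (2) with $e^0=0$ and data
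$$g^n=\partial_\tau\rho^n-2M\rho^{n,\theta}-\zeta^n .$$
Let $\mathcal R=\mathcal E_2+\max_n\|\zeta^n\|+\max_{n\ge2}\|\partial_\tau\zeta^n\|$. The projection commutes with time derivatives, so (17) gives $\|g^n\|\le C\mathcal R$ and $\|\partial_\tau g^n\|\le C\mathcal R$. Part (a) yields $\|e^n\|\le C\mathcal R$.

Put $w^n=\partial_\tau e^n$. Since $e^{1,\theta}=\theta\tau w^1$, testing the first step with $w^1$ gives
$$(1-2M\theta\tau)\,m(w^1,w^1)+\theta\tau\,\tilde a(w^1,w^1)=(g^1,\Theta w^1).$$
As $m(w^1,w^1)\ge(1-C_*\kappa)\|w^1\|^2$, we get $\|w^1\|\le C\mathcal R$ for $\tau\le1/(4M)$. For $n\ge2$, the sequence $w^n$ solves (2) with data $\partial_\tau g^n$. Part (a) gives $\|w^n\|\le C\mathcal R$ for all $n$. Finally,
$$\tfrac12\|e^{n,\theta}\|_S^2\le\tilde a(e^{n,\theta},e^{n,\theta})=(g^n-w^n+2Me^{n,\theta},\Theta e^{n,\theta})\le C\mathcal R^2 .$$
Together with (17), this proves (c). ∎

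## 5. Scope of the results

The growth in Theorem 1 can be slow. In case 2 with $\eta=\frac12$ and $\delta_0=\frac1{10}$, the physical root of $F(\lambda,0.3i)=0$ has real part about $2\cdot10^{-4}$. This wave must cross thousands of elements before its growth is visible, which is consistent with the good behaviour reported in computations [2, 11].

Theorem 1 covers every polynomial degree. Theorem 2 is restricted to linear elements, because (13) uses that $\nabla u$ is piecewise constant. We do not know a comparable local parameter for $p\ge2$ on graded meshes.

## References

1. L. Beirão da Veiga, F. Dassi, S. Gómez, *SUPG-stabilized time-DG finite and virtual elements for the time-dependent advection–diffusion equation*, arXiv:2410.13635.
2. P. B. Bochev, M. D. Gunzburger, J. N. Shadid, *Stability of the SUPG finite element method for transient advection–diffusion problems*, Comput. Methods Appl. Mech. Engrg. 193 (2004).
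3. J. H. Bramble, J. E. Pasciak, O. Steinbach, *On the stability of the $L^2$ projection in $H^1(\Omega)$*, Math. Comp. 71 (2002).
4. A. N. Brooks, T. J. R. Hughes, *Streamline upwind/Petrov–Galerkin formulations for convection dominated flows with particular emphasis on the incompressible Navier–Stokes equations*, Comput. Methods Appl. Mech. Engrg. 32 (1982).
5. E. Burman, *Consistent SUPG-method for transient transport problems: stability and convergence*, Comput. Methods Appl. Mech. Engrg. 199 (2010).
6. E. Burman, P. Hansbo, M. G. Larson, *Normal equations and discrete energy structures for high-order streamline diffusion*, arXiv:2609.12506.
7. E. Burman, G. Smith, *Analysis of the space semi-discretized SUPG method for transient convection–diffusion equations*, Math. Models Methods Appl. Sci. 21 (2011).
8. L. Diening, J. Storn, T. Tscherpel, *Grading of triangulations generated by bisection*, arXiv:2305.05742.
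9. T. Führer, N. Heuer, M. Karkulik, *Analysis of backward Euler primal DPG methods*, arXiv:2103.12181.
10. V. John, P. Knobloch, J. Novo, *Finite elements for scalar convection-dominated equations and incompressible flow problems: a never ending story?*, Comput. Vis. Sci. 19 (2018).
11. V. John, J. Novo, *Error analysis of the SUPG finite element discretization of evolutionary convection-diffusion-reaction equations*, SIAM J. Numer. Anal. 49 (2011).
12. C. Johnson, U. Nävert, J. Pitkäranta, *Finite element methods for linear hyperbolic problems*, Comput. Methods Appl. Mech. Engrg. 45 (1984).
13. S. Michel, D. Torlo, M. Ricchiuto, R. Abgrall, *Spectral analysis of continuous FEM for hyperbolic PDEs: influence of approximation, stabilization, and time-stepping*, arXiv:2103.16158.
14. M. F. Wheeler, *A priori $L_2$ error estimates for Galerkin approximations to parabolic partial differential equations*, SIAM J. Numer. Anal. 10 (1973).
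15. J. Zhang, X. Liu, *Uniform stability of the SUPG method for the evolutionary convection-diffusion-reaction equation*, Comput. Math. Appl. (2022).
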